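# A short proof of Datta's theorem on the four-strand Burau representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that a nontrivial 4-braid whose positive part is "normal" is not in the kernel of the Burau representation. His result also holds modulo every odd prime, and at every rational parameter whose denominator has an odd prime factor. We give a short, self-contained proof, consisting of three computations with a single vector and one induction on word length. The proof works over every non-archimedean valued field with $|2|=1$ and $|q|\ne1$.

## 1. Introduction

Write $X,Y,Z$ for the Artin generators $\sigma_1,\sigma_2,\sigma_3$ of $B_4$, so that
$$XYX=YXY,\qquad YZY=ZYZ,\qquad XZ=ZX.$$
The Garside element is $\Delta=XYZXYX$. Conjugation by $\Delta$ interchanges $X$ and $Z$. Every braid has a unique *Garside normal form* $\Delta^k\sigma$, with $\sigma$ positive and $k$ as large as possible [7]. Following [6], the reduced Burau representation $\beta=\beta_q$ is
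$$
X\mapsto\begin{pmatrix}q&0&0\\-q&1&0\\0&0&1\end{pmatrix},\quad
Y\mapsto\begin{pmatrix}1&1&0\\0&q&0\\0&-q&1\end{pmatrix},\quad
Z\mapsto\begin{pmatrix}1&0&0\\0&1&1\\0&0&q\end{pmatrix}.
$$

The *minimal word* of a positive braid $\sigma$ is the lexicographically least positive word representing it, where $X<Y<Z$. Write this word as $\prod_{p=1}^nX^{a_p}Z^{b_p}Y^{c_p}$, with $a_p+b_p>0$ for $p>1$ and $c_p>0$ for $p<n$. The braid $\sigma$ is *normal* [6, Definition 1.3] if the following hold for each $p<n$.

- **(N1)** If $(a_p,b_p)=(0,1)$, then $c_p\ge3$. If moreover $c_{p-1}=1$, then $c_p\ge a_{p-1}+2$.
- **(N2)** If $c_p=1$, and either $a_p>b_p\ge1$ or $a_p=b_p=1$, then $a_{p+1}\ne2$.

Datta's main theorem is the following.

**Theorem 1** ([6, Theorem 1.5]). *Let $g\ne1$ be a 4-braid with Garside normal form $\Delta^k\sigma$.*

1. *If $k\ge0$ or $\sigma$ is normal, then $\beta(g)\ne I$ modulo every odd prime $t$. In particular, $\beta(g)\ne I$ over $\mathbb Z[q^{\pm1}]$.*
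2. *If $\sigma$ is normal, then $\beta_{a/b}(g)\ne I$ for all coprime integers $a,b$ such that $b\neq0$ has an odd prime factor.*

### Previous results

Datta's proof [6, §§2–4] is, to my knowledge, the only previous proof of Theorem 1. It expands the matrix entries as sums over paths and cancels five types of pairs of paths. It then follows several classes of surviving paths through a decomposition of the word into "blocks" and "roads". A separate analysis of the beginning of the word selects a suitable row of the matrix.

In a 2026 preprint, Bharathram, Birman and Brendle [2] prove that $\beta$ is faithful over $\mathbb Z[q^{\pm1}]$. They use theorems of Long and Moody, point-pushing maps, and an embedding in $B_5$. This supersedes the last sentence of Theorem 1(1), but does not give the statements about a prescribed prime or rational parameter. Indeed, $\beta$ is unfaithful modulo $2$ and $3$ (Cooper and Long [4, 5]) and modulo $5$ (Gibson, Williamson and Yacobi [8]).

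Other families of braids were excluded from the kernel by Calvez and Ito [3], Witzel and Zaremsky [10], and Beridze, Bigelow and Traczyk [1].

### What is new

We give a short proof of all of Theorem 1, in the following more general form.

**Theorem 2.** *Let $K$ be a field with a non-archimedean absolute value such that $|2|=1$. Let $q\in K^\times$ satisfy $|q|\ne1$. If $\sigma$ is normal, $k\in\mathbb Z$ and $g=\Delta^k\sigma\ne1$, then $\beta_q(g)\ne I$ in $\mathrm{GL}_3(K)$.*

*Theorem 2 implies Theorem 1.* If $k\ge0$, then $g$ is positive of some length $\ell>0$, so $\det\beta(g)=q^\ell\ne1$. If $\sigma$ is normal, take $K=\mathbb F_t(q)$ with $|f|=2^{\deg f}$ for part 1. For part 2, take $K=\mathbb Q$ with the $p$-adic absolute value, where $p$ is an odd prime dividing $b$. ∎

Theorem 2 covers, more generally, every nonzero rational $q$ not of the form $\pm2^m$ with $m\in\mathbb Z$. In [6, §5] Datta also gives a variant of his main theorem for a larger class of "weakly normal" braids and primes $t\ge5$. That variant is not treated here.

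The idea of following dominant terms along the minimal word is Datta's, and the list (F1)–(F2) below is adapted from his Lemma 2.2. Ping-pong on the degrees of coordinates appears, for example, in [1]. The simplification comes from two choices:

- We read the word from right to left, in a basis where each generator changes only one coordinate.
- We start from a line preserved by $X$, $Z$ and $\Delta$, so the same starting vector serves for every braid.

No result of [2] or [6] is used.

## 2. Coordinates and an invariant line

Let $K$ and $q$ be as in Theorem 2. On column vectors we have $\beta_q(\sigma_i)=I+u_ie_i^{\mathsf T}$, where
$$u_1=(q-1,-q,0)^{\mathsf T},\quad u_2=(1,q-1,-q)^{\mathsf T},\quad u_3=(0,1,q-1)^{\mathsf T}.$$
These vectors form a basis, since their determinant is $(q-1)(q^2+1)\ne0$.

In this basis, the matrix of $\sigma_i$ differs from $I$ only in row $i$. For $i=1,2,3$ that row is $(q,1,0)$, $(-q,q,1)$, $(0,-q,q)$ respectively. These matrices are the inverse transposes of the $\beta_{1/q}(\sigma_i)$, so $\ker\beta_q=\ker\beta_{1/q}$. We may therefore assume
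$$r:=|q|>1.$$

From now on, $(x,y,z)$ denotes the vector $-q^{-1}xu_1+yu_2+zu_3$. The action becomes
$$
\begin{aligned}
X(x,y,z)&=(q(x-y),\ y,\ z),\\
Y(x,y,z)&=(x,\ x+qy+z,\ z),\\
Z(x,y,z)&=(x,\ y,\ q(z-y)).
\end{aligned}\tag{1}
$$
Words act on the left, so the rightmost letter acts first.

Put $T=YXZY$. The braid relations give $\Delta=XZT$, and (1) gives
$$\Delta(x,y,z)=-q^2(z,y,x).$$
Define
$$v_0=(q,\,q-1,\,q),\qquad L=Kv_0,\qquad H=\langle X,Z,\Delta\rangle=\langle X,Z,T\rangle .$$

**Lemma 3.** *The subgroup $H$ preserves $L$, and $\beta_q$ is injective on $H$.*

*Proof.* Both $X$ and $Z$ fix $v_0$, and $\Delta v_0=-q^2v_0$. Every element of $H$ has the form $X^aZ^b\Delta^k$ with $a,b,k\in\mathbb Z$. Suppose such an element acts trivially. It multiplies the middle coordinate by $(-q^2)^k$, so $k=0$. It then multiplies $(1,0,0)$ by $q^a$ and $(0,0,1)$ by $q^b$, so $a=b=0$. ∎

We will show that a normal braid outside $H$ moves $L$.

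## 3. Forbidden factors

Repeated use of a braid relation gives
$$Y^cZY^d=Z^dYZ^c,\qquad X^cYX^d=Y^dXY^c\qquad\text{if }\min(c,d)=1.\tag{2}$$

Call a positive word *admissible* if it has no factor (consecutive subword) of the following forms.

- **(F1)** $ZX$, $\ YXY$, or $YX^aYX$ with $a\ge1$.
- **(F2)** $ZYX^aZ$, $\ ZYX^aY^cZY$, or $ZYX^aY^cXZYX$, with $a,c\ge0$.
- **(F3)** $X^aYZY^dX$ or $X^aYZY^dZ$, with $a\ge0$ and $1\le d\le\max(a,1)+1$.
- **(F4)** $YX^aZ^bYX^2Y$, with $a>b\ge1$ or $a=b=1$.

Every factor of an admissible word is admissible.

**Lemma 4.** *The minimal word of a normal braid is admissible.*

*Proof.* Factors (F3) contradict (N1), and factors (F4) contradict (N2). To exclude (F1) and (F2), it suffices to rewrite each of these words as a positive word with a smaller first letter.

For (F1), we have $ZX=XZ$, $YXY=XYX$, and by (2),
$$YX^aYX=Y^2XY^a=XYX^2Y^{a-1}.$$

Each word in (F2) is $ZYu$, where $u$ can be rewritten to begin with $Z$. This follows from $XZ=ZX$, $Y^cZY=ZYZ^c$ and $XZYX=ZYXY$. Now apply $ZYZ=YZY$. ∎

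## 4. Three computations

Define the following sets of vectors $v=(x,y,z)$, each invariant under nonzero scalars:
$$
\begin{aligned}
C&=\{v: y\ne0,\ |x|\le|y|,\ |z|\le|y|\},\\
C_x&=\{v\in C:|x|<|y|\},\qquad C_z=\{v\in C:|z|<|y|\},\\
D_e&=\{v: r^{e-1}|x|<|y|,\ r^e|z|<|y|\}\qquad(e\ge1).
\end{aligned}
$$
Then $D_e\subset C_x\cap C_z$, and $L$ meets neither $C_x$ nor $C_z$. On $C$, the map $Y$ multiplies $|y|$ by $r$ and fixes $x$ and $z$. Also $Yv_0=q(1,q+1,1)$. Hence
$$Y^jC\subset D_e\ \text{ for } j>e,\qquad Yv_0\in C_x\cap C_z,\qquad YL\cap D_1=\varnothing.\tag{3}$$

**Lemma 5.**

**(a)** *Let $a,b\ge0$ with $a+b\ne1$, and let $v\in C$. Assume that $v\in C_z$ if $b\ge1$, and that $v\in C_x$ if $a\ge\max(b,1)$. Then $v'=YX^aZ^bv$ lies in $C$. It lies in $C_x$ if $a=0$, and in $C_z$ if $b=0$. If $v'\in L$, then $a=b=1$ and $v\in YL$.*

**(b)** *Let $v\in C_x$ and $d\ge2$. Then $XYX^dv$ lies in $C_z$, and it lies in $D_1$ if $d\ge3$.*

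**(c)** *Let $a\ge0$, $e=\max(a,1)$ and $v\in D_e$. Then $YZv\notin L$ and $YX^aYZv\in C_x$.*

*Proof.* In each part, scale so that $v=(x,1,z)$.

(a) By (1), the coordinates of $v'$ are
$$x'=q^ax-\sum_{i=1}^aq^i,\qquad z'=q^bz-\sum_{i=1}^bq^i,\qquad y'=x'+q+z'.$$
Thus $|x'|\le r^a$ and $|z'|\le r^b$. Put $m=\max(a,b,1)$. Up to terms of absolute value less than $r^m$, the hypotheses give $x'=-q^m$ when $a=m$, and $z'=-q^m$ when $b=m$. So, up to such terms,
$$
y'=\begin{cases}q^m&\text{if }a=b=0,\\-2q^m&\text{if }a=b\ge2,\\-q^m&\text{otherwise.}\end{cases}
$$
Since $|2|=1$, we get $|y'|=r^m$. This proves the assertions about $C$, $C_x$ and $C_z$.

If $v'\in L$, then $|x'|=|y'|=|y'-x'-z'|=r$. This forces $a=m=1$, and so $b=1$. Then $v=YT^{-1}v'\in YL$.

(b) By the computation in (a), $YX^dv=(x',y',z)$ with $|y'|=r^d$ and $y'-x'=q+z$. Hence
$$XYX^dv=(-q(q+z),\ y',\ z).$$
These coordinates have absolute values $r^2$, $r^d$ and at most $1$.

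(c) We have
$$YZv=(x,\ x+qz,\ q(z-1)).$$
The first two coordinates have absolute value less than $r^{1-e}$, and the third has absolute value $r$. So $YZv\notin L$. Applying $X^a$ gives a vector $(x',y',z')$ with $|x'|<r$, $|qy'|<r$ and $|z'|=r$. Applying $Y$ then gives a middle coordinate of absolute value $r$, so the result lies in $C_x$. ∎

## 5. The induction

Call a word *special* if it begins with $YZY$ or $YXZYX$, or equals $Y^cZY$ for some $c\ge1$. Directly from (F2):

> **(∗)** If $s$ is special and $j\ge0$, then neither $ZY^js$ nor $ZYX^js$ is admissible.

**Proposition 6.** *Let $w$ be an admissible word that begins and ends with $Y$.*

1. *Suppose $w$ is not special. Then $wv_0\in C$. Moreover, $wv_0\in C_x$ if $w$ does not begin with $YX$, and $wv_0\in C_z$ if $Zw$ is admissible.*
2. *If $w$ does not begin with $T=YXZY$, then $wv_0\notin L$.*

*Proof.* We use induction on the length of $w$. The case $w=Y$ follows from (3). Let $w$ be longer. We first draw two consequences of the induction hypothesis.

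**Claim A.** *Suppose $Zu$ is a suffix of $w$ and $u$ begins with $YX$. Then $Xuv_0\in C_z$. If $u$ does not begin with $YX^2Y$, then $Xuv_0\in D_1$.*

By (F1) and (F2), $u=YX^du'$, where $d\ge2$ and $u'$ begins with $Y$ but not with $YX$. By (∗), $u'$ is not special. So $u'v_0\in C_x$ by induction, and Lemma 5(b) proves the claim.

**Claim B.** *Suppose $s$ is special, and either $w=YX^as$, or $w=s$ and $a=0$. Then one of the following holds:*

- *(i) $s=Y^cZY^d$ with $\min(c,d)=1$, and $sv_0=Z^dYv_0$;*
- *(ii) $sv_0=YZv$ for some $v\in D_{\max(a,1)}$.*

If $s$ has the form in (i), the formula for $sv_0$ follows from (2) and $Zv_0=v_0$. Otherwise there are two possibilities.

- $s=YZY^{d-1}u$, where $d\ge1$ and $u$ begins with $YX$ or $YZ$. By (∗), $u$ is not special, so $uv_0\in C$ by induction. By (F3), $d-1>\max(a,1)$. By (3), we may take $v=Y^{d-1}uv_0$.
- $s=YXZu$, where $u$ begins with $YX$. Then $a=0$ by (F1), and $u$ does not begin with $YX^2Y$ by (F4). By Claim A, we may take $v=Xuv_0$.

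This proves Claim B.

Suppose first that $w$ is special, so that only part 2 needs proof. Apply Claim B with $s=w$. In case (i), the first and third coordinates of $Z^dYv_0$ have absolute values $r$ and $r^{d+2}$, so this vector is not in $L$. In case (ii), use Lemma 5(c).

Now suppose that $w$ is not special. Since $ZX$ is forbidden, we can write
$$w=YX^aZ^bu,$$
where $u$ begins with $Y$. Here $a+b\ne1$, because $w$ begins with neither $YXY$ nor $YZY$. There are three cases.

**Case 1: $u$ is special.** By (∗), $b=0$ and $Zw$ is not admissible. It suffices to show that $wv_0\in C\setminus L$, and that $wv_0\in C_x$ if $a=0$.

Apply Claim B with $s=u$. In case (ii), Lemma 5(c) gives $wv_0\in C_x$, which is enough. In case (i),
$$wv_0=YX^aZ^d(Yv_0).$$
Here $a\ne1$, and $(a,d)\ne(0,1)$ because $w$ is not special. Since $Yv_0\in C_x\cap C_z$, Lemma 5(a) gives the required conclusions.

**Case 2: $a\ge1$ and $u$ begins with $YX$.** By (F1), $b\ge1$. So $w$ begins with $YX$, and $Zw$ is not admissible by (F2). It suffices to show that $wv_0\in C\setminus L$.

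Put $v=Xuv_0$, so that
$$wv_0=YX^{a-1}Z^bv.$$
By Claim A, $v\in C_z$. If $a>b$, then (F4) and Claim A give $v\in D_1\subset C_x$. Also $(a,b)\ne(1,1)$, because $w$ is not special. Thus Lemma 5(a) applies with exponents $(a-1,b)$ and gives $wv_0\in C$.

If $wv_0$ were in $L$, the same lemma would give $(a,b)=(2,1)$ and $v\in YL$. Then $v\in YL\cap D_1$, contradicting (3).

**Case 3: neither of the above.** By induction, $uv_0$ lies in $C$. It lies in $C_x$ if $a\ge1$, since then $u$ does not begin with $YX$. It lies in $C_z$ if $b\ge1$, since then $Zu$ is a factor of $w$. So Lemma 5(a) applies, and gives $wv_0\in C$ together with the remaining assertions:

- If $w$ does not begin with $YX$, then $a=0$, so $wv_0\in C_x$.
- If $Zw$ is admissible, then $b=0$ by (F2), so $wv_0\in C_z$.
- If $wv_0\in L$, then $a=b=1$, so $w$ begins with $T$. ∎

**Proof of Theorem 2.** Suppose $\beta_q(g)=I$, where $g=\Delta^k\sigma$ and $\sigma$ is normal. Then $\sigma L=\Delta^{-k}L=L$.

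Take the minimal word of $\sigma$. Delete an initial $X$, $Z$ or $T$ repeatedly, for as long as possible. Then delete all trailing letters $X$ and $Z$. This writes $\sigma=hwh'$ with $h,h'\in H$. The word $w$ is admissible by Lemma 4, and $wL=L$ by Lemma 3.

If $w$ were nonempty, it would begin and end with $Y$ and would not begin with $T$. This contradicts Proposition 6(2). So $w$ is empty and $g\in H$. By Lemma 3, $g=1$. ∎

## 6. Two remarks

Neither remark is needed for the proof above.

**The prime 2 must be excluded.** Over $\mathbb F_2(q)$, use the coordinates $(x,y,x+z)$. By (1), $XZ$ and $Y$ are then upper triangular, with diagonals $(q,1,q)$ and $(1,q,1)$. So $P=X^2Z^2Y^2$ acts as $q^2(I+N)$ with $N^3=0$. Hence $P^4$ acts as $q^8I$, as does $\Delta^4$.

Equal positive words are connected by the defining relations [7], and only the commutation relation can ever be applied to $P^4$. So $P^4$ is a minimal word, is normal, and is not divisible by $\Delta$. The nontrivial braid $\Delta^{-4}P^4$ therefore shows that Theorem 1(1) fails for $t=2$. Unfaithfulness modulo $2$ is due to Cooper and Long [4].

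**"Almost everywhere".** Datta interprets Theorem 1 as faithfulness almost everywhere, although the theorem contains no counting statement. A standard argument gives one for words. For $K$ and $q$ as in Theorem 2, the proportion of the $6^n$ words of length $n$ in $X^{\pm1},Y^{\pm1},Z^{\pm1}$ that lie in $\ker\beta_q$ decays exponentially in $n$.

To see this, use the projective coordinate $\xi=x/y$ on the plane $z=0$, which $X$ and $Y$ preserve. The map $X$ multiplies $\xi-f$ by $q$, where $f=q/(q-1)$. The map $Y$ is the conjugate of $X$ by the involution $\iota(\xi)=-q/\xi$. Let
$$U=\{\infty\}\cup\{|\xi|>r\}\cup\{|\xi-1|<1\}.$$
Its complement is $\{1\le|\xi-f|\le r\}$, which contains $\iota U$. Every $X^{2j}$ with $j\ne0$ maps this complement into $U$. By ping-pong, $X^2$ and $Y^2$ generate a free subgroup of rank two in the image of $\beta_q$.

The image is therefore non-amenable. Kesten's theorem [9] says that simple random walk on a finitely generated non-amenable group has exponentially decaying return probabilities. This is the assertion.
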